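\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Aff}{\mathbb{A}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\Frob}{\operatorname{Frob}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Dichotomous point counts via the 27 lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, in every characteristic, of Wang's near dichotomy for cubic threefolds over finite fields.
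An average over hyperplane sections replaces both the cohomology of singular varieties and the casework on singular points.
We also reprove Wang's criteria for general hypersurfaces and for diagonal cubics, the latter without a computer and in every characteristic $p\geq 7$.
\end{abstract}

\maketitle

\section{Introduction}

Let $k=\FF_q$ have characteristic $p$ and algebraic closure $K$.
For a projective $k$-scheme $X$ and an integer $r\geq 1$, put
\begin{equation*}
Q=q^r,\qquad E_r(X)=\#X(\FF_Q)-\#\PP^{\dim X}(\FF_Q).
\end{equation*}
Call $X$ \emph{good} if it satisfies ``square-root cancellation'', meaning that $E_r(X)=O(Q^{(\dim X)/2})$ as $r$ varies, and \emph{bad} otherwise.
Smooth hypersurfaces are good, by Deligne \cite{Del}.
Hooley \cite{Hoo} asked for a criterion in the singular case, and Wang \cite{Wan} gave three answers for hyperplane sections.

In the next three statements, $F\in k[x_1,\dots,x_m]$ is a form of degree $d\geq 3$ in $m\geq 3$ variables, and $V=V(F)\subseteq\PP^{m-1}_k$ is smooth.
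We write $V_{\bm c}=V(F,\bm c\cdot\bm x)$ for $\bm c\in k^m\setminus\{\bm 0\}$, and $\Delta(\bm c)=\disc(F,\bm c)$ for the discriminant of $V_{\bm c}$.

\begin{theorem}[{\cite[Theorem~1.1]{Wan}}]\label{THM:general}
Suppose $p\nmid d(d-1)$.
The subscheme $B\subseteq\Aff^m_k$ cut out by $\Delta$ and its partial derivatives contains $\bm 0$ and has codimension at least $2$, and $V_{\bm c}$ is good whenever $\bm c\notin B(k)$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.2]{Wan}}]\label{THM:special}
Suppose $d=3$ and $m\in\{4,6\}$.
Then $V_{\bm c}$ is bad exactly when it contains, over $K$, an $\frac{m-2}{2}$-plane or a singular cubic $2$-scroll.
\end{theorem}

\begin{theorem}[Cf.~{\cite[Theorem~1.3]{Wan}}]\label{THM:diagonal}
Suppose $p\geq 7$, $m\in\{4,6\}$, and $F=\sum F_ix_i^3$ with $F_i\in k^\times$.
Then $V_{\bm c}$ is bad exactly when the $m$ values $c_i^3/F_i$ are equal in pairs.
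\end{theorem}

Theorem~\ref{THM:special} comes from the central result of \cite{Wan}, a near dichotomy for cubic threefolds $X$ with arbitrary singularities \cite[Theorem~5.5]{Wan}.
Our main purpose is to give a simpler proof of that result, which we state in full as Theorem~\ref{THM:main}.

Wang projects $X$ from a singular point and separates cases according to the tangent cone there.
To show that a plane or scroll makes $X$ bad, he moves the center of projection to a vertex of that surface and checks, in each case, that certain curves are reduced \cite[Lemmas~5.13, 5.14, 5.17]{Wan}.
As singular points need not be rational, he then descends from an extension of $k$ through the $\ell$-adic cohomology of singular complete intersections \cite[Proposition~2.7]{Wan}.
The closest later work that we know is by Marquand and Viktorova \cite[Theorems~1.1 and~1.5]{MV}.
They prove an analogue for the defect of complex cubic threefolds with isolated singularities, again by projecting and distinguishing types of singular point.

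Our proof rests on two asymptotic formulas.
The first is the new ingredient.
If $X$ has isolated singularities, then averaging over its hyperplane sections gives
\begin{equation}\label{EQN:monodromy}
E_r(X)=\tr(\varphi^r\mid\Lambda^G)\,Q^2+O(Q^{3/2})\qquad\text{for all }r\geq 1.
\end{equation}
Here $\Lambda$ is the rational span of the $E_6$ lattice of a cubic surface, $G$ is the geometric monodromy group of the $27$ lines, and $\varphi$ has finite order.
So $X$ is bad if and only if $\Lambda^G\neq 0$, a condition that does not depend on the ground field.
A plane or scroll in $X$ visibly gives a nonzero vector of $\Lambda^G$.
This removes the descent, the choice of vertex, and all questions of reducedness.

Projection is then needed only to find a plane or scroll on a bad $X$.
For this we may use any double point, and we need only count irreducible components.
Over a finite extension of $k$,
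\begin{equation}\label{EQN:projection}
E_r(X)=(\beta-\alpha)\,Q^2+O(Q^{3/2}),
\end{equation}
where $\alpha$ and $\beta$ count the components of a quadric surface and of a sextic curve on it.
One argument then covers all tangent cones.
For singular $X$, the whole proof uses only the Lang--Weil estimate (including its corollary, Chebotarev's theorem) and classical geometry.

Several of the ideas below are borrowed.
Projection from a double point is classical (see \cite{Dol}), and for isolated singularities $\beta-\alpha$ is the expression for the defect in \cite{MV}.
From \cite{Wan} we take the exact count behind \eqref{EQN:projection}, the use of low-degree components of space curves, and the calculation that recognizes a cone over a cone.
Counting by slicing goes back to \cite{LW}, and the role of monodromy invariants is familiar from Lefschetz theory.
Prokhorov \cite{Pro} studies divisors on del Pezzo threefolds by restricting them to a hyperplane section, as we do.

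For Theorem~\ref{THM:general} we keep Wang's outline, but prove directly the two inputs that he quotes.
One is the classical biduality argument (cf.~\cite{Kat}).
The other is the simplest case of the resolution method of Lindner \cite{Lin}, who follows \cite{PRS}.
For Theorem~\ref{THM:diagonal} we keep Wang's idea of comparing the five intersections of two twisted cubics with a count of vanishing subsums.
A parity argument replaces his Magma and SageMath computations.
It also sharpens his hypothesis ``$p$ sufficiently large'' to $p\geq 7$; the statement is false for $p=5$ (Remark~\ref{RMK:five}).
We do not revisit the explicit constants or the moment estimates of \cite{Wan}.

After the background in \S\ref{SEC:background}, we prove Theorem~\ref{THM:general} in \S\ref{SEC:general}, the near dichotomy and Theorem~\ref{THM:special} in \S\ref{SEC:cubics}, and Theorem~\ref{THM:diagonal} in \S\ref{SEC:diagonal}.
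The main section, \S\ref{SEC:cubics}, does not depend on \S\ref{SEC:general} or \S\ref{SEC:diagonal}.

\section{Conventions and background}\label{SEC:background}

Implied constants never depend on $r$.
Components, singular points, and containments are understood over $K$, and components are counted without multiplicity.

\begin{definition}[Following \cite{Wan}]
A projective $k$-scheme $X$ is \emph{stably $E$-bad} if, for every $s\geq 1$, the ratio $E_r(X)/Q^{(\dim X)/2}$ is unbounded above as $r$ runs over the multiples of $s$.
It is \emph{stably $|E|$-bad} if the same holds for $|E_r(X)|/Q^{(\dim X)/2}$.
Neither property is affected by a finite extension of $k$.
\end{definition}

\begin{definition}[Geometric terms]
A hypersurface is a \emph{cone over a cone} if its equation omits two variables after a linear change of coordinates over $K$.
A \emph{double point} is a point of multiplicity exactly $2$, and a \emph{node} is a double point whose projectivized tangent cone is smooth.
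A \emph{cubic $2$-scroll} is an integral surface of degree $3$ spanning a $\PP^4$.
The singular ones are precisely the cones over twisted cubics \cite[Theorem~1]{EH}.
\end{definition}

We quote four standard results.

\begin{theorem}[Lang--Weil \cite{LW}]\label{THM:LW}
Let $Z\subseteq\PP^n_k$ be closed of pure dimension $e$.
Then $\#Z(\FF_Q)=O(Q^e)$.
If $Z$ has $\nu$ components, all defined over $k$, then $\#Z(\FF_Q)=\nu Q^e+O(Q^{e-1/2})$.
The constants depend only on $n$ and $\deg Z$.
\end{theorem}

\begin{theorem}[Chebotarev; see {\cite[\S4]{Ent}} for a deduction from Lang--Weil]\label{THM:Cheb}
Let $U$ be a smooth, geometrically irreducible, quasiprojective $k$-variety of dimension $e$.
Let $\Gamma$ be a finite quotient of $\pi_1(U)$, let $G\subseteq\Gamma$ be the image of $\pi_1(U_K)$, and let $\varphi\in\Gamma$ lift the Frobenius generator of $\Gamma/G$.
For every class function $\chi$ on $\Gamma$,
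\begin{equation*}
\sum_{u\in U(\FF_Q)}\chi(\Frob_u)=\frac{Q^e}{\#G}\sum_{\sigma\in G}\chi(\varphi^r\sigma)+O(Q^{e-1/2}).
\end{equation*}
\end{theorem}

\begin{theorem}[Cayley--Salmon, Weil; see {\cite[Chapter~IV]{Man}} and {\cite[Chapters~2 and~4]{Huy}}]\label{THM:27}
A smooth cubic surface $S$ contains $27$ lines.
They generate its geometric Picard group $\Pic\overline S$, on which the intersection form is nondegenerate.
In a family of smooth cubic surfaces, the lines form a finite \'etale cover of the base.
If $S$ is defined over $\FF_Q$, then
\begin{equation*}
\#S(\FF_Q)=Q^2+Q\tr(\Frob\mid\Pic\overline S)+1.
\end{equation*}
\end{theorem}

The fourth combines \cite[Th\'eor\`eme~1.6]{Del} with the trace formula, weak Lefschetz, and Poincar\'e duality \cite[Chapter~VI]{Mil}.
Outside \S\ref{SEC:general} we use only its last sentence.

\begin{theorem}[Deligne]\label{THM:Deligne}
Let $P$ be a smooth, projective, geometrically connected $k$-variety of dimension $N+1$ with no odd $\ell$-adic cohomology.
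Suppose Frobenius acts on $H^{2j}(P_K,\QQ_\ell)$ as the scalar $q^j$, and let $b_{2j}$ be the dimension of this space.
Then every smooth very ample divisor $Z\subseteq P$ satisfies
\begin{equation*}
\#Z(\FF_Q)=\sum_{0\leq j<N/2}b_{2j}Q^{N-j}+O(Q^{N/2}).
\end{equation*}
In particular, smooth projective hypersurfaces are good.
\end{theorem}

We also record a well-known finiteness property.

\begin{lemma}\label{LEM:finite}
In the setting of Theorems~\ref{THM:general}--\ref{THM:diagonal}, $V_{\bm c}$ is a hypersurface in $\PP^{m-2}$ with finitely many singular points.
\end{lemma}

\begin{proof}
Take the hyperplane to be $x_m=0$.
As $V$ is smooth, the projective set cut out by $x_m,F,\partial_1F,\dots,\partial_{m-1}F$ misses $V(\partial_mF)$.
It is therefore finite, which gives both claims.
\end{proof}

\section{Proving the codimension-two criterion}\label{SEC:general}

Theorem~\ref{THM:general} will follow from two lemmas.
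About the discriminant we need only its basic properties: $\Delta$ is a form of degree $d(d-1)^{m-2}$, and it vanishes at $\bm c\in K^m\setminus\{\bm 0\}$ exactly when $V_{\bm c}$ is singular (\cite[Th\'eor\`eme~1.3]{Ben}, \cite[\S1.1]{Ter}).

\begin{lemma}\label{LEM:duality}
Suppose $p\nmid d(d-1)$.
Then $\Delta$ is irreducible over $K$.
If $\Delta(\bm c)=0$ and $\nabla\Delta(\bm c)\neq\bm 0$, then $V_{\bm c}$ has exactly one singular point, and it is a node.
\end{lemma}

\begin{proof}
Work over $K$.
The singular points of $V_{\bm c}$ form the fiber over $[\bm c]$ of the Gauss map $\gamma=[\nabla F]\colon V\to\PP^{m-1}$.
Since $\gamma^*\mathcal O(1)=\mathcal O(d-1)$, the map $\gamma$ is finite onto a hypersurface $V(P)$, with $P$ irreducible, and
\begin{equation*}
\deg\gamma\cdot\deg P=d(d-1)^{m-2}.
\end{equation*}
Hence $\Delta$ is a nonzero scalar multiple of $P^{\deg\gamma}$.
Also $p\nmid\deg\gamma$, so $\gamma$ is separable.

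Let $[\bm x]\in V$ and $\bm c=\nabla F(\bm x)$, and let $M$ be the Hessian matrix of $F$ at $\bm x$.
Euler's identity $M\bm x=(d-1)\bm c$ and the symmetry of $M$ show that the differential of $\gamma$ at $[\bm x]$ is a map
\begin{equation*}
\bm c^\perp/K\bm x\longrightarrow\bm x^\perp/K\bm c,\qquad \bm v\longmapsto M\bm v.
\end{equation*}
These two spaces are dual to each other.
As $p$ is odd, the quadratic term of $V_{\bm c}$ at $[\bm x]$ is the form $\frac12\bm v\cdot M\bm v$ on the first space.
So $d\gamma$ is injective at $[\bm x]$ exactly when $[\bm x]$ is a node of $V_{\bm c}$.

For general $[\bm x]$, the differential is injective by separability, and $V(P)$ is smooth at $[\bm c]$.
The tangent space of $V(P)$ there is then $\bm x^\perp/K\bm c$, which says that $[\nabla P(\bm c)]=[\bm x]$.
By density, $[\nabla P]\circ\gamma$ is the identity on the whole open set where $\nabla P\circ\gamma\neq\bm 0$.
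Thus $\deg\gamma=1$, and both $\gamma$ and $d\gamma$ are injective on that open set.
Both claims follow.
\end{proof}

\begin{lemma}\label{LEM:one-node}
A hypersurface $X\subseteq\PP^{N+1}_k$ of degree $d\geq 3$ whose only singular point is a node is good.
\end{lemma}

\begin{proof}
We may assume $N\geq 1$.
The node is unique, hence $k$-rational.
Let $P\subseteq\PP^{N+1}\times\PP^N$ be the blowup of $\PP^{N+1}$ there, with hyperplane class $H$ and exceptional divisor $D$.
The strict transform $Z$ of $X$ meets $D$ in a smooth quadric $W$, so $Z$ is smooth.
Its class $dH-2D=(d-2)H+2(H-D)$ is the restriction of $\mathcal O(d-2,2)$, hence very ample.

Now $P$ is a $\PP^1$-bundle over $\PP^N$, so Theorem~\ref{THM:Deligne} applies with $b_0=1$ and $b_2=\dots=b_{2N}=2$.
Up to $O(Q^{N/2})$, it gives
\begin{equation*}
\#Z(\FF_Q)=\#\PP^N(\FF_Q)+\#\PP^{N-1}(\FF_Q).
\end{equation*}
Applied to $W\subseteq\PP^N$, it gives $\#W(\FF_Q)=\#\PP^{N-1}(\FF_Q)$ to the same accuracy.
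Finally, $\#X(\FF_Q)=\#Z(\FF_Q)-\#W(\FF_Q)+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:general}]
By Lemma~\ref{LEM:duality}, $B$ is the singular locus of a geometrically integral hypersurface in $\Aff^m$, so it has codimension at least $2$.
It contains $\bm 0$ because $\deg\Delta\geq 2$.
If $\bm c\notin B(k)$, then $V_{\bm c}$ is smooth or has a single node, so it is good by Theorem~\ref{THM:Deligne} or Lemma~\ref{LEM:one-node}.
\end{proof}

\section{Proving the near dichotomy for cubics}\label{SEC:cubics}

Here is the main theorem.
It is \cite[Theorem~5.5]{Wan}, together with the passage from stable badness to badness that Theorem~\ref{THM:special} requires.
The characteristic is arbitrary.

\begin{theorem}\label{THM:main}
Let $X=V(C)\subseteq\PP^n_k$ be a cubic hypersurface that is not a cone over a cone.
For $n=2$, the curve $X$ is bad exactly when it contains a line.
For $n=4$, the conditions
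\begin{enumerate}
\item $X$ is stably $E$-bad;
\item $X$ is stably $|E|$-bad;
\item $X$ contains a plane or a singular cubic $2$-scroll;
\item $X$ contains a nonempty open subscheme of a complete intersection of two quadrics in $\PP^4_K$ that have a common singular point
\end{enumerate}
satisfy $(1)\Leftrightarrow(2)\Rightarrow(3)\Leftrightarrow(4)$.
If $X$ has finitely many singular points, then each of the four holds exactly when $X$ is bad.
\end{theorem}

We begin with the average over hyperplane sections.

\begin{proposition}\label{PROP:slice}
Let $X\subseteq\PP^4_k$ be a cubic with finitely many singular points.
Then $X$ is either good or stably $E$-bad.
If $X$ contains a plane or a singular cubic $2$-scroll, then it is stably $E$-bad.
\end{proposition}

\begin{proof}
Write $N_j=\#\PP^j(\FF_Q)$.
For a hyperplane $H$ over $\FF_Q$, put $S_H=X\cap H$ and $e(H)=\#S_H(\FF_Q)-N_2$.
Every point lies on $N_3$ of the $N_4$ hyperplanes, and $N_3^2-N_4N_2=Q^3$.
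Therefore
\begin{equation}\label{EQN:average}
\sum_H e(H)=N_3\,E_r(X)+Q^3.
\end{equation}

\emph{Singular sections.}
By Bertini, the open set $U$ of hyperplanes with $S_H$ smooth is nonempty, and some plane $\Pi$ over $K$ meets $X$ in a smooth cubic curve.
In particular, $X$ contains no hyperplane.
Let $R$ be the closed set of hyperplanes for which $S_H$ contains a plane.
It misses the pencil of hyperplanes through $\Pi$, because $X\cap\Pi$ contains no line.
So $\dim R\leq 2$.

Now apply Theorem~\ref{THM:LW}.
The $O(Q^2)$ hyperplanes in $R$ have $e(H)=O(Q^2)$.
For the other $O(Q^3)$ hyperplanes outside $U$, the surface $S_H$ is irreducible, so $e(H)=O(Q^{3/2})$.
Thus the singular sections contribute $O(Q^{9/2})$ to \eqref{EQN:average}.

\emph{Smooth sections.}
Let $S$ be the geometric generic fiber of the family $(S_H)_{H\in U}$, with hyperplane class $h$.
Put $\Lambda=h^\perp\subseteq\Pic S\otimes\QQ$.
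By Theorem~\ref{THM:27}, $\pi_1(U)$ permutes the lines of $S$ through a finite group $\Gamma$, which acts on $\Pic S$ preserving $h$ and the intersection form.
By the same theorem, $e(H)=Q\tr(\Frob_H\mid\Lambda)$ for $H\in U(\FF_Q)$.
Take $G$ and $\varphi$ as in Theorem~\ref{THM:Cheb}.
The average of the elements of $G$ is a projection onto $\Lambda^G$, so
\begin{equation*}
\sum_{H\in U(\FF_Q)}e(H)=Q^5\tr(\varphi^r\mid\Lambda^G)+O(Q^{9/2}).
\end{equation*}
Inserting both estimates into \eqref{EQN:average} proves \eqref{EQN:monodromy}.
If $\Lambda^G=0$, then $X$ is good.
Otherwise the trace equals $\dim\Lambda^G>0$ whenever $\#\Gamma$ divides $r$, so $X$ is stably $E$-bad.

\emph{Invariant classes.}
Suppose $X$ contains a plane or a cone over a twisted cubic.
The generic hyperplane cuts this surface in a smooth rational curve $D\subseteq S$ of degree $t\in\{1,3\}$.
As $D$ is defined over the function field $K(U)$, its class is fixed by $G$.
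So $3D-th\in\Lambda^G$.
Adjunction gives $D^2=t-2$, whence $(3D-th)^2$ is $-12$ or $-18$.
Thus $\Lambda^G\neq 0$.
\end{proof}

We turn to the projection, starting with a simple way to find planes.

\begin{lemma}\label{LEM:plane}
If a cubic $X=V(C)\subseteq\PP^4$ contains a cone over a line or a smooth conic in $\PP^3$, then it contains a plane.
\end{lemma}

\begin{proof}
A cone over a line is a plane.
A cone over a smooth conic is an integral quadric in a hyperplane $H$.
Its equation divides $C|_H$, and the linear cofactor (possibly zero) vanishes on a plane in $H$.
\end{proof}

\begin{proposition}\label{PROP:project}
Let $X=V(x_0f+g)\subseteq\PP^4_k$, where $f\neq 0$ and $g$ are forms of degrees $2$ and $3$ in $x_1,\dots,x_4$.
Suppose $X$ is stably $|E|$-bad and is not a cone over a cone.
Then $X$ is stably $E$-bad.
If $X$ contains no plane, then $f$ is irreducible over $K$, and $Y=V(f,g)\subseteq\PP^3$ is a union of two distinct twisted cubics.
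\end{proposition}

\begin{proof}
Let $W=V(f)\subseteq\PP^3$.
Extend $k$ so that all components of $X$, $W$, and $Y$ are defined over it.
If $x_0f+g$ has a linear factor, then $X$ contains a hyperplane.
Not being a triple hyperplane, $X$ then has a second component, so $E_r(X)\geq Q^3+O(Q^{5/2})$ and we are done.
We may therefore assume that $f$ and $g$ are coprime, so that $Y$ is a curve.
Let $\alpha$ and $\beta$ be the numbers of components of $W$ and $Y$.

Given $(x_1,\dots,x_4)\neq\bm 0$, the equation $x_0f+g=0$ has one solution $x_0$ if $f\neq 0$, has $Q$ solutions if $f=g=0$, and has none otherwise.
Including the point $[1:0:0:0:0]$ and applying Theorem~\ref{THM:LW}, we obtain \eqref{EQN:projection}:
\begin{equation*}
E_r(X)=1-\#W(\FF_Q)+Q\cdot\#Y(\FF_Q)=(\beta-\alpha)Q^2+O(Q^{3/2}).
\end{equation*}
By hypothesis, $\beta\neq\alpha$.

If $\beta<\alpha$, then $\alpha=2$ and $\beta=1$.
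We may then take $f=x_1x_2$.
The curves $V(x_1,g)$ and $V(x_2,g)$ coincide as sets, so both are the line $V(x_1,x_2)$.
Hence $g=\lambda x_1^3+\mu x_2^3+x_1x_2L$ with $L$ linear.
But now $x_0f+g$ is a form in $x_1$, $x_2$, and $x_0+L$, so $X$ is a cone over a cone.
This is excluded.

So $\beta>\alpha$, and $X$ is stably $E$-bad.
Moreover, some component $W'$ of $W$ meets $V(g)$ in a reducible curve, of degree $3\deg W'\leq 6$.
Suppose $X$ contains no plane.
Since $X$ contains the cone over $Y$, Lemma~\ref{LEM:plane} shows that every component of $Y$ has degree at least $3$.
This forces $\deg W'=2$, so $f$ is irreducible and $Y$ has exactly two components, each of degree $3$.
An irreducible quadric contains no plane cubic, so both are twisted cubics.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:main}]
For $n=2$, Theorem~\ref{THM:LW} shows that $X$ is bad exactly when it has more than one component.
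As $X$ is not a triple line, this happens exactly when it contains a line.
Now let $n=4$.
Clearly (1) implies (2).

(2)$\Rightarrow$(1),(3):
By Theorem~\ref{THM:Deligne}, $X$ is singular.
If it has a double point, extend $k$ and move that point to $[1:0:0:0:0]$.
Then Proposition~\ref{PROP:project} gives (1), and also (3), since $X$ contains the cone over $Y$.
If $X$ has no double point, then every singular point is a triple point.
Two triple points would make $X$ a cone over a cone, so there is only one, and $X$ is a cone over a smooth cubic surface.
A line on that surface gives (3), and Proposition~\ref{PROP:slice} gives (1).

(3)$\Rightarrow$(4):
The plane $V(x_1,x_2)$ agrees with $V(x_1x_3,\,x_2x_4)$ where $x_3x_4\neq 0$.
The cone over the standard twisted cubic agrees with $V(x_1x_3-x_2^2,\,x_1x_4-x_2x_3)$ where $x_1\neq 0$.
All four quadrics are singular at $[1:0:0:0:0]$.

(4)$\Rightarrow$(3):
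Move the common singular point to $[1:0:0:0:0]$.
The quadrics are then given by coprime forms $f_1,f_2$ in $x_1,\dots,x_4$, and $X$ contains the cone over a component $Z$ of the quartic curve $V(f_1,f_2)\subseteq\PP^3$.
If $\deg Z\leq 2$, use Lemma~\ref{LEM:plane}.
If $\deg Z=3$, then $Z$ is a twisted cubic, as a plane containing it would lie in both quadrics.
If $\deg Z=4$, then $V(f_1,f_2)$ is irreducible and generically reduced, so the unmixed ideal $(f_1,f_2)$ is prime.
Hence $C=L_1f_1+L_2f_2$ for linear forms $L_1,L_2$, and $V(L_1,L_2)\subseteq X$ contains a plane.

Finally, suppose $X$ has finitely many singular points.
By Proposition~\ref{PROP:slice}, (3) implies (1), and (1) holds exactly when $X$ is bad.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:special}]
By Lemma~\ref{LEM:finite}, $V_{\bm c}$ is a cubic in $\PP^2$ or $\PP^4$ with finitely many singular points.
A cubic cone over a cone is singular along a line, so Theorem~\ref{THM:main} applies.
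\end{proof}

\section{Analysis of diagonal cubics}\label{SEC:diagonal}

It remains to prove Theorem~\ref{THM:diagonal}.
By Theorem~\ref{THM:special}, we may extend $k$.
Rescaling the variables by cube roots of the $F_i$, we may therefore assume that $F=x_1^3+\dots+x_m^3$.
Throughout this section $p\geq 5$; only Lemma~\ref{LEM:signs} needs $p\geq 7$.
The first lemma is the classical description of linear spaces on a Fermat cubic.

\begin{lemma}\label{LEM:Fermat-planes}
Let $m=2s$.
Then $V_{\bm c}$ contains an $(s-1)$-plane exactly when the $c_i^3$ are equal in pairs.
\end{lemma}

\begin{proof}
After renumbering, an $(s-1)$-plane in $V$ has equations $x_{s+i}=\ell_i(x_1,\dots,x_s)$ for $1\leq i\leq s$, where $x_1^3+\dots+x_s^3=-(\ell_1^3+\dots+\ell_s^3)$.
Taking Hessian determinants shows that $x_1\cdots x_s$ is a scalar multiple of $\ell_1\cdots\ell_s$.
So, up to renumbering, the $(s-1)$-planes in $V$ are exactly those given by $x_{s+i}=\lambda_ix_i$ with $\lambda_i^3=-1$.
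Such a plane lies in $V_{\bm c}$ exactly when $c_i=-\lambda_ic_{s+i}$ for all $i$.
Suitable $\lambda_i$ exist exactly when $c_i^3=c_{s+i}^3$ for all $i$.
\end{proof}

Now let $m=6$ and $X=V_{\bm c}$.
By the Jacobian criterion, the singular points of $X$ are the points $[\bm a]$ with
\begin{equation}\label{EQN:singular}
a_i^2=c_i\quad(1\leq i\leq 6),\qquad a_1^3+\dots+a_6^3=0.
\end{equation}
Given such a point, let $\bm y$ range over a complement to $K\bm a$ in $\bm c^\perp$.
Then $X$ has equation
\begin{equation*}
F(x_0\bm a+\bm y)=x_0f+g,\qquad f=3\sum a_iy_i^2,\quad g=\sum y_i^3.
\end{equation*}
Let $\nu$ be the number of nonzero $c_i$.
On $K^6$, the form $f$ has rank $\nu$, and $\bm a$ is an isotropic vector whose $f$-orthogonal space is the hyperplane $\bm c^\perp$.
So $f$ has rank $\nu-2$ on our complement.
In particular, if $\nu=6$, then all singular points of $X$ are nodes.

\begin{lemma}\label{LEM:six}
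If $X$ is bad and contains no plane, then $\nu=6$ and $X$ has six singular points.
\end{lemma}

\begin{proof}
By Theorem~\ref{THM:Deligne}, $X$ has a singular point $[\bm a]$.
It is a double point, since otherwise $X$ would be a cone over a smooth cubic surface and would contain a plane.
By Propositions~\ref{PROP:slice} and~\ref{PROP:project}, $f$ is irreducible, so $\nu\geq 5$, and $Y=V(f,g)$ is a union of distinct twisted cubics $T_1,T_2$.

Suppose $\nu=5$, say $c_6=0$.
Choose the complement to contain $\bm e=(0,\dots,0,1)$.
Then $V(f)$ is a quadric cone with vertex $[\bm e]$, and $[\bm e]\notin Y$ because $g(\bm e)=1$.
Projection from $[\bm e]$ maps $T_1$ onto a conic, so $\deg T_1$ is even, which is absurd.

Thus $\nu=6$ and $V(f)$ is a smooth quadric.
On it, $Y$ has bidegree $(3,3)$.
So $T_1,T_2$ have bidegrees $(1,2),(2,1)$, and $T_1\cdot T_2=5$.

Every singular point of $X$ other than $[\bm a]$ satisfies $f=g=0$, and so lies over $Y$.
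Near a point of $Y$, dehomogenize and choose formal coordinates $f,z_1,z_2$ on $\PP^3$.
Writing $g=uf+g_0(z_1,z_2)$, we get
\begin{equation}\label{EQN:local}
x_0f+g=(x_0+u)f+g_0(z_1,z_2).
\end{equation}
Hence the singular points of $X$ other than $[\bm a]$ correspond bijectively to those of $Y$, with nodes corresponding to nodes.
So $T_1$ and $T_2$ meet transversally, in five points, and $X$ has $1+5$ singular points.
\end{proof}

\begin{lemma}\label{LEM:signs}
Let $p\geq 7$ and $b_1,\dots,b_6\in K^\times$.
If $\sum\epsilon_ib_i=0$ has at least six solutions $\bm\epsilon\in\{\pm1\}^6/\{\pm1\}$, then the $b_i^2$ are equal in pairs.
\end{lemma}

\begin{proof}
Suppose they are not.
Some three solutions have the same value of $\epsilon_1\cdots\epsilon_6$.
Changing the signs of the $b_i$, we may assume that one of these three is $(1,\dots,1)$.
Call $I\subseteq\{1,\dots,6\}$ \emph{null} if $\sum_{i\in I}b_i=0$.
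No singleton is null, so the other solutions correspond to null pairs and to partitions into two null triples.
By our choice of signs, there are at least two null pairs.

Any two null pairs meet.
Otherwise the remaining pair would also be null, and the $b_i^2$ would be equal in pairs.
After renumbering and scaling, we thus have $(b_1,b_2,b_3)=(-1,1,1)$.
This accounts for three solutions.
Any further solution arises in one of two ways.
\begin{itemize}
\item A further null pair meets both $\{1,2\}$ and $\{1,3\}$, and is not $\{2,3\}$.
So it is $\{1,j\}$, with $j\geq 4$ and $b_j=1$.
\item Of two complementary null triples, one has at least two elements in $\{1,2,3\}$.
It cannot contain a null pair, so it is $\{2,3,j\}$, with $j\geq 4$ and $b_j=-2$.
\end{itemize}
Each $j\geq 4$ gives at most one solution, and we need three more.
So $b_4,b_5,b_6\in\{1,-2\}$.
But then $0=\sum b_i\in\{4,1,-2,-5\}$, which is impossible for $p\geq 7$.
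\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:diagonal}]
By Theorem~\ref{THM:special} and Lemma~\ref{LEM:Fermat-planes}, it suffices to rule out the case in which $m=6$ and $V_{\bm c}$ is bad but contains no plane.
In that case, fix a solution $\bm a$ of \eqref{EQN:singular} and put $b_i=a_i^3$.
The singular points of $V_{\bm c}$ are the points $[\epsilon_1a_1:\dots:\epsilon_6a_6]$ with $\sum\epsilon_ib_i=0$.
By Lemmas~\ref{LEM:six} and~\ref{LEM:signs}, the values $b_i^2=c_i^3$ are equal in pairs.
So $V_{\bm c}$ contains a plane after all.
\end{proof}

\begin{remark}\label{RMK:five}
Let $p=5$ and $\bm c=(1,1,1,-1,-1,-1)$.
Then $\bm a=(-1,1,1,2,2,2)$ solves \eqref{EQN:singular}, with $(a_i^3)=(-1,1,1,-2,-2,-2)$.
The null sets $\{1,2\}$, $\{1,3\}$, and $\{2,3,j\}$ for $j\geq 4$ give five more singular points of $V_{\bm c}$.
By \eqref{EQN:local}, the curve $Y$ is reduced with at least five singular points.
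Its arithmetic genus is $4$, so it is reducible, and $V_{\bm c}$ is bad by \eqref{EQN:projection}.
Yet the $c_i^3$ are not equal in pairs.
\end{remark}

\end{document}
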